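\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\done}[1]{\hfill $\square$ (\ref{#1})\bigskip}

\begin{document}
\setcounter{section}{-1}

\begin{center}
{\Large \bf $\Sigma^1_3$ correctness of $K$}

\medskip
{\Large \bf without a measurable cardinal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Steel's construction of the core model $K$ in \cite{CMIP} uses a measurable
cardinal $\Omega$ in $V$. Schindler \cite{UW} and Mitchell and Schindler
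\cite{MS} obtained a universal weasel without it. Jensen and Steel \cite{JS}
then constructed $K$, and proved weak covering, in the theory ``$ZFC$ + there
is no inner model with a Woodin cardinal.''

This did not remove the measurable cardinals from the whole theory. Say that
$K$ is $\Sigma^1_3$ {\em correct} if every nonempty set which is $\Pi^1_2$ in
a real of $K$ has a member in $K$. Steel's proof of correctness
(\cite{CMIP} Thm.~7.9) needs a second measurable cardinal $\mu<\Omega$.
Schindler's proof \cite{SP} needs about $x^\dagger$ for a member $x$ of the
given set. Both rest on the way in which the ultrapower by a measure moves $K$.

Some hypothesis is necessary, as a Cohen extension of $L$ shows. Sharps for
reals suffice if there is a finite bound on the number of strong cardinals in
inner models (Steel and Welch \cite{SW}, extending work of Jensen and
Mitchell; see also \cite{Sharps}). Up to a Woodin cardinal, no hypothesis
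essentially weaker than Steel's seems to have been known. We prove:

\begin{thm}\label{main}
Assume that there is no inner model with a Woodin cardinal. If there is an
$\omega_1$-iterable cardinal, then $K$ is $\Sigma^1_3$ correct.
\end{thm}

The $\omega_1$-iterable cardinals of Gitman \cite{G} (see \ref{iterable}) lie
far below the measurable ones. Every Ramsey cardinal is $\omega_1$-iterable,
and by Sharpe and Welch \cite{ShW} every $\omega_1$-Erd\H{o}s cardinal is a
limit of $\omega_1$-iterable cardinals. In fact the cardinal need only exist
in an inner model containing the witness.

\begin{thm}\label{local}
Assume that there is no inner model with a Woodin cardinal, and let $A$ be a
$\Pi^1_2$ set of reals. There is a tree $S\in K$ such that $p[S]\subseteq A$,
and $p[S]$ contains every $x\in A$ which lies in an inner model with an
$\omega_1$-iterable cardinal.
\end{thm}

\begin{cor}\label{cor}
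Assume that there is no inner model with a Woodin cardinal. Then $K$ is
$\Sigma^1_3$ correct if there is an $\omega_1$-Erd\H{o}s cardinal, or if there
is a J\'onsson cardinal, or if Chang's Conjecture holds.
\end{cor}

The new idea is to measure the {\em length of the mouse order}, and not to
follow the action of any embedding on $K$. Suppose that the mouse order on
$V_\kappa$ has length less than $\kappa^{+L[a]}$, where $a\in V_\kappa$. Then
this length is named by a term of $a^\#$, so it is reproduced when we iterate
a small hull of $V_\kappa$ back up to $\kappa$. The mice of the iterate are
therefore cofinal among all mice in $V_\kappa$. But they are constructible
from a single set with a sharp, and weak covering rules this out. Once the
mouse order is known to be long, it certifies the wellfoundedness of sharps.

Several ingredients come from earlier work. That correctness depends only on
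reaching the second uniform indiscernible goes back to Magidor (see
\cite{CMIP} Lemma 7.10). The Kunen--Martin theorem was applied to iterations
by Hjorth \cite{H} and in \cite{CMIP} \S7.D. The tree which searches for
sharps together with embeddings of mice into iterates of $K$ is modelled on
\cite{SP} and \cite{Sharps}. The auxiliary Lemma \ref{small} is a form of the
principle $(\clubsuit)$ of \cite{Sharps}, and its proof starts from the
computation of cofinalities made there.

We do not get down to sharps alone. That problem is discussed in \S5.

\section{Mice and the mouse order.}

From now on we assume that there is no inner model with a Woodin cardinal.
This assumption passes to inner models and to set generic extensions. Premice
and normal trees are as in \cite{FSIT} and \cite{Out}. Cofinalities are
computed in $V$ unless we say otherwise.

We use the following from \cite{JS}. The model $K$ is a proper class premouse
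which is unchanged by set forcing. It is iterable, also for stacks of normal
trees. If $\delta\geq\omega_2$ is a successor cardinal of $K$, then
$\cf(\delta)\geq|\delta|$. In particular, $\mu^{+K}=\mu^+$ for every singular
cardinal $\mu$.

\begin{defn}\label{mouse}
A premouse is {\em plain} if it is passive and $1$-small, and satisfies
``$ZFC^-$ + there is a largest cardinal + there is no Woodin cardinal.''

Let $P$ be plain. A {\em step} leads from $P$ to a plain initial segment $P'$
of the last model of a (possibly trivial) normal tree on $P$. The step is a
{\em cut} if $P'$ is a proper initial segment. We call $P$ a {\em mouse} if

{\em (i)} every premouse reached from $P$ in finitely many steps is iterable
for normal trees of set length, and

{\em (ii)} no infinite sequence of steps from $P$ contains infinitely many
cuts.
\end{defn}

Thus $K|\mu^{+K}$ is a mouse for every infinite cardinal $\mu$ of $K$. A
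normal tree of limit length on a plain premouse has at most one cofinal
wellfounded branch, so strategies need not be mentioned.

\begin{defn}\label{order}
Let $M$ and $N$ be countable and plain. We write $M\leq^*N$ if $M$ embeds
elementarily into a premouse reached from $N$ by finitely many steps with
countable trees. We write $M<^*N$ if one of these steps can be taken to be a
cut. For arbitrary plain $M$ and $N$, the relations are evaluated after
collapsing both to be countable.
\end{defn}

Both relations are $\Sigma^1_2$ in the codes. The next lemma collects standard
facts; cf.\ \cite{CMIP} \S\S2, 6 and \cite{Out} \S\S3, 4.

\begin{lemma}\label{standard}
{\em (a)} Being a mouse, $\leq^*$ and $<^*$ are absolute between $V$ and its
set generic extensions, its inner models, and the transitive models of $ZFC$
of inaccessible height.

{\em (b)} If $N$ is a mouse and $M\leq^*N$, then $M$ is a mouse.

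{\em (c)} On the mice, $\leq^*$ is a prewellorder with strict part $<^*$.

{\em (d)} If $M\leq^*N$ are mice, then there are normal trees on $M$ and $N$,
with last models $M'$ and $N'$, such that the branch from $M$ to $M'$ does not
drop and $M'\trianglelefteq N'$.
\end{lemma}

\pf We recall the reasons. Let $\T$ be a countable normal tree of limit length
on a plain premouse. As $\delta(\T)$ is not Woodin in $L[\M(\T)]$, the
$Q$-structure $Q(\T)$ is a countable level of that model. At most one cofinal
branch has $Q(\T)$ as an initial segment of its model, and every wellfounded
one does. So $\T$ has no cofinal wellfounded branch iff either no cofinal
branch has this property, or one which has it is illfounded. This is
$\Sigma^1_2$. Hence the existence of a countable counterexample to (i) or (ii)
is $\Sigma^1_2$ in the codes.

A plain $P$ is a mouse iff there is no such counterexample after collapsing
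$P$. For one direction, take a countable hull and copy. For the other,
collapse a given tree, apply Shoenfield's theorem, and use homogeneity to find
its unique branch in $V$. Now (a) follows from Shoenfield's theorem.

Copying gives (b) and transitivity, and it turns an infinite $<^*$-descending
sequence into a counterexample to (ii). Finally, the coiteration of two mice
$M$ and $N$ either is as in (d) or shows that $N<^*M$. This gives the rest of
(c), and (d). \done{standard}

\section{Cofinalities of successor cardinals.}

In this section $\theta$ is an uncountable successor cardinal. If $\gamma$ is
an infinite cardinal of a premouse $P$, we put
$$c_P(\gamma)=\cf(\gamma^{+P}),$$
where $\gamma^{+P}$ is the height of $P$ if $\gamma$ is its largest cardinal.

\begin{defn}
A {\em chain} in $P$ is a strictly increasing continuous sequence
$(\gamma_\xi\colon\xi<\theta)$ of infinite cardinals of $P$. We call $P$
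{\em $\theta$-flat} if for every chain in $P$ there is a club
$C\subseteq\theta$ such that $\{c_P(\gamma_\xi)\colon\xi\in C\}$ has size less
than $\theta$.
\end{defn}

We shall see that flatness passes downwards in the mouse order. We need two
computations, one for dropping branches and one for the others.

\begin{lemma}\label{sound}
Let $P$ be an $n$-sound premouse which is the $r\Sigma_{n+1}$ hull of $\nu$
and finitely many parameters.

{\em (a)} If $\gamma$ is an infinite cardinal of $P$ and
$\nu\leq\gamma<\rho_n(P)$, then $c_P(\gamma)=\cf(\rho_n(P))$.

{\em (b)} If $\gamma>\nu$ is a limit of infinite cardinals of $P$, then $c_P$
is eventually constant below $\gamma$.
\end{lemma}

\pf (a) Let $\delta=\gamma^{+P}$ and $\rho=\rho_n(P)$. Then $\delta\leq\rho$,
and we may assume $\delta<\rho$. The $n$-th reduct of $P$ is an amenable
structure of height $\rho$. It is the $\Sigma_1$ hull of $\gamma$ and a
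parameter. For $\zeta<\rho$, let $X_\zeta$ consist of those ordinals below
$\delta$ which enter this hull with a witness in the $\zeta$-th level of the
reduct. Then $X_\zeta$ belongs to $P$ and has size at most $\gamma$ there, so
it is bounded in $\delta$. The $X_\zeta$ increase with $\zeta$ and their union
is $\delta$. Hence $\cf(\delta)=\cf(\rho)$.

(b) Let $k\leq n$ be largest with $\gamma\leq\rho_k(P)$. If $k=n$, apply (a).
If $k<n$, apply (a) with $k$ and $\rho_{k+1}(P)$ in place of $n$ and $\nu$.
\done{sound}

Let $\T$ be a normal tree with models $\M_\eta$, extenders $E_\alpha$ and maps
$i_{\beta\eta}$. Put
$$\nu_\eta=\sup\{\nu(E_\alpha)\colon\alpha+1\leq_T\eta\}.$$
Call an infinite cardinal $\gamma$ of $\M_\eta$ {\em clear} if there is
$\beta\leq_T\eta$ such that $\nu_\beta\leq\gamma$, there is no drop of any
kind in $(\beta,\eta]_T$, and $i_{\beta\eta}$ is the identity on $\gamma$. In
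this situation $\gamma^{+\M_\beta}=\gamma^{+\M_\eta}$.

\begin{lemma}\label{clear}
Let $\T$ be a normal tree on a plain $P$, and suppose that $[0,\eta]_T$ does
not drop. Let $\gamma$ be a clear cardinal of $\M_\eta$, and let $\lambda$ be
least with $i_{0\eta}(\lambda)\geq\gamma$. Then $\lambda$ is a cardinal of
$P$, and $c_{\M_\eta}(\gamma)=c_P(\lambda)$.
\end{lemma}

\pf Let $\beta$ witness that $\gamma$ is clear, and put $R=\M_\beta$ and
$i=i_{0\beta}$. Then $\lambda$ is also least with $i(\lambda)\geq\gamma$. As
$\gamma$ is a cardinal of $R$, $\lambda$ is a cardinal of $P$. Let
$\delta=\gamma^{+R}$ and $\tau=\lambda^{+P}$.

Since $\nu_\beta\leq\gamma$, every ordinal below $\delta$ has the form
$i(f)(a)$ with $f\in P$ and $a\in[\gamma]^{<\omega}$. Since
$\gamma\leq i(\lambda)$, we may take $f\colon[\lambda]^{<\omega}\to\tau$, and
then $f\in P|\zeta$ for some $\zeta<\tau$. So $\delta$ is the increasing union
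of the sets
$$X_\zeta=\delta\cap\{i(f)(a)\colon f\in P|\zeta,\ a\in[\gamma]^{<\omega}\},
\qquad \zeta<\tau.$$
Fix $\zeta$, and let $e\in P$ map $\lambda$ onto $P|\zeta$. As
$i''\lambda\subseteq\gamma$, we have
$$X_\zeta\subseteq\delta\cap\{i(e)(\xi)(a)\colon\xi<\gamma,\
a\in[\gamma]^{<\omega}\}.$$
The set on the right belongs to $R$ and has size at most $\gamma$ there. So
$X_\zeta$ is bounded in $\delta$, and $\cf(\delta)=\cf(\tau)$. \done{clear}

\begin{lemma}\label{flat}
{\em (a)} Every initial segment of a $\theta$-flat premouse is $\theta$-flat.

{\em (b)} If $P$ is plain and $\theta$-flat, then so far as flatness is
concerned it is matched by its iterates: every model of a normal tree on $P$
is $\theta$-flat.

{\em (c)} If $\T$ is a normal tree on a plain $P$, $[0,\eta]_T$ does not drop,
and $\M_\eta$ is $\theta$-flat, then $P$ is $\theta$-flat.

{\em (d)} If $M\leq^*N$ are mice and $N$ is $\theta$-flat, then $M$ is
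$\theta$-flat.
\end{lemma}

\pf (a) Let $Q\lhd P$, where $P$ is $\theta$-flat, and consider a chain in $Q$
with supremum $\gamma$. If no $Q'$ with $Q\trianglelefteq Q'\lhd P$ has
$\rho_\omega(Q')<\gamma$, then $Q$ and $P$ have the same cardinals below
$\gamma$, and we are done. Otherwise let $Q'$ be the least such level. Then
$Q$ and $Q'$ have the same cardinals below $\gamma$. As $Q'$ is sound,
\ref{sound}(b) applies to it.

\medskip
(b) We show by induction on $\eta$ that $\M_\eta$ is $\theta$-flat. Let
$(\gamma_\xi\colon\xi<\theta)$ be a chain in $\M_\eta$ with supremum $\gamma$.

Suppose first that $\gamma\leq\lh(E_\alpha)$ for some $\alpha<\eta$. Below
$\lh(E_\alpha)$, the cardinals of $\M_\eta$ are those of
$\M_\alpha|\lh(E_\alpha)$. This premouse is $\theta$-flat by the induction
hypothesis and (a), so we are done.

We may thus assume that $\lh(E_\alpha)<\gamma$ for all $\alpha<\eta$. Then
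$\nu_\eta\leq\gamma$. We claim that $\gamma_\xi$ is clear for club many $\xi$.
If $\nu_\eta<\gamma$, then $\beta=\eta$ witnesses this for all large $\xi$. If
$\nu_\eta=\gamma$, then $\eta$ is a limit ordinal and
$\{\nu_\beta\colon\beta<_T\eta\}$ is club in $\gamma$. So for club many $\xi$
we have $\gamma_\xi=\nu_{\beta_\xi}$, where $\beta_\xi<_T\eta$ lies beyond all
drops on the branch. By normality,
$\crit(i_{\beta_\xi\eta})\geq\nu_{\beta_\xi}$. This proves the claim.

\medskip
{\sc Case 1.} $[0,\eta]_T$ does not drop.

Let $\lambda_\xi$ be least with $i_{0\eta}(\lambda_\xi)\geq\gamma_\xi$. By
\ref{clear}, $c_{\M_\eta}(\gamma_\xi)=c_P(\lambda_\xi)$ for club many $\xi$.
The sequence of the $\lambda_\xi$ is nondecreasing and continuous. So either
it is eventually constant, or its restriction to some club enumerates a chain
in $P$. In both cases we are done, as $P$ is $\theta$-flat.

\medskip
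{\sc Case 2.} $[0,\eta]_T$ drops.

Let $n$ be the degree after the last drop in model or degree. For every
$\beta\leq_T\eta$ beyond this drop, $\M_\beta$ is $n$-sound and is the
$r\Sigma_{n+1}$ hull of $\nu_\beta$ and its standard parameter. If
$\nu_\eta<\gamma$, we are done by \ref{sound}(b). If $\nu_\eta=\gamma$, take
$\beta_\xi$ as above. Then
$\gamma_\xi\leq\crit(i_{\beta_\xi\eta})<\rho_n(\M_{\beta_\xi})$, so by
\ref{sound}(a),
$$c_{\M_\eta}(\gamma_\xi)=c_{\M_{\beta_\xi}}(\gamma_\xi)
=\cf(\rho_n(\M_{\beta_\xi})).$$
The right side does not depend on $\xi$, because the maps along this part of
the branch are cofinal in the $n$-th projectum.

\medskip
(c) Put $i=i_{0\eta}$. Let $\mu$ be a limit cardinal of $P$, and put
$\gamma=\sup i''\mu$. Then $\gamma$ is a cardinal of $\M_\eta$, and $\mu$ is
least with $i(\mu)\geq\gamma$. We show that $\gamma$ is clear.

Let $\beta\leq_T\eta$ be least such that $i_{\beta\eta}$ is the identity on
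$\gamma$. Let $\alpha+1\leq_T\beta$, and let $\beta'$ be the $T$-predecessor
of $\alpha+1$. Then $\crit(E_\alpha)=\crit(i_{\beta'\eta})<\gamma$. Pick
$\mu'<\mu$ with $i(\mu')\geq\crit(E_\alpha)$. We have
$i_{0\beta'}(\mu')\geq\crit(E_\alpha)$, as otherwise $i_{\beta'\eta}$ would
fix this ordinal. Hence
$$\nu(E_\alpha)\leq i_{\beta',\alpha+1}(\crit(E_\alpha))\leq i(\mu')<\gamma.$$
So $\nu_\beta\leq\gamma$, and $\gamma$ is clear.

By \ref{clear}, then, $c_P(\mu)=c_{\M_\eta}(\sup i''\mu)$. The map
$\mu\mapsto\sup i''\mu$ sends the limit points of a chain in $P$ to a chain in
$\M_\eta$. This gives (c).

\medskip
(d) Take $M'\trianglelefteq N'$ as in \ref{standard}(d). Then $N'$ is
$\theta$-flat by (b), $M'$ by (a), and $M$ by (c). \done{flat}

Let $K_\theta=K|\mu^{+K}$, where $\mu=\theta^{+\theta}$.

\begin{lemma}\label{big}
If $M$ is a $\theta$-flat mouse, then $M<^*K_\theta$. In particular, this
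holds for every mouse of size less than $\theta$.
\end{lemma}

\pf The cardinals $\gamma_\xi=\theta^{+\omega\cdot(1+\xi)}$, $\xi<\theta$, are
singular and form a chain in $K_\theta$. By weak covering,
$c_{K_\theta}(\gamma_\xi)=\gamma_\xi^+$. So $K_\theta$ is not $\theta$-flat,
and $K_\theta\leq^*M$ is impossible by \ref{flat}(d). A mouse of size less
than $\theta$ has no chains, so it is $\theta$-flat. \done{big}

\begin{lemma}\label{small}
Let $b$ be a bounded subset of $\theta$ such that $b^\#$ exists. Then
$M<^*K_\theta$ for every mouse $M\in L[b]$.
\end{lemma}

\pf Let $K'=K^{L[b]}$. By \ref{big}, applied in $L[b]$, and by
\ref{standard}(a), $M$ is $\leq^*$ some mouse which is an initial segment of
$K'$. By \ref{flat} and \ref{big}, it is enough to show that $K'$ is
$\theta$-flat.

Let $I$ be the class of Silver indiscernibles for $L[b]$. Note that
$\theta\in I$. We first recall that if $\rho\geq\theta$ is regular in $L[b]$
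and $\rho\notin I$, then $\cf(\rho)=\omega$. Indeed, let $\iota$ be the
largest element of $I$ below $\rho$, and let $\Theta$ be a large cardinal of
$V$. For $k<\omega$, take the Skolem hull in $L_\Theta[b]$ of $\iota+1$, $b$,
and the first $k$ elements of $I$ above $\rho$. It belongs to $L[b]$ and has
size less than $\rho$ there, so it is bounded in $\rho$. By remarkability,
these $\omega$ hulls cover $\rho$.

Now let $\gamma$ be a cardinal of $K'$ with $c_{K'}(\gamma)\geq\theta$. Put
$\delta=\gamma^{+K'}$ and $\rho=\cf^{L[b]}(\delta)$. Then
$\cf(\rho)\geq\theta$, so $\rho\in I$. As $\rho$ is a limit cardinal of $K'$,
we have $\rho\leq\gamma$. By weak covering in $L[b]$,
$|\delta|^{L[b]}=\rho$. Therefore
\begin{equation}\label{eq}
c_{K'}(\gamma)=\cf(\max(I\cap(\gamma+1))).
\end{equation}

Consider a chain $(\gamma_\xi\colon\xi<\theta)$ in $K'$. If $I$ is bounded
below its supremum, then by (\ref{eq}) there is a tail on which
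$c_{K'}(\gamma_\xi)$ takes at most one value $\geq\theta$. Otherwise, for club
many $\xi$ we have $\gamma_\xi\in I$ and $\cf(\gamma_\xi)<\theta$, so that
$c_{K'}(\gamma_\xi)<\theta$ by (\ref{eq}). As $\theta$ is a successor
cardinal, there are fewer than $\theta$ cardinals below it. So $K'$ is
$\theta$-flat. \done{small}

\section{The length of the mouse order.}

\begin{defn}[\cite{G}]\label{iterable}
A cardinal $\kappa$ is {\em $\omega_1$-iterable} if every subset of $\kappa$
belongs to a transitive $N\models ZFC^-$ of size $\kappa$, with $\kappa\in N$,
for which there is a weakly amenable normal $N$-ultrafilter $U$ on $\kappa$
such that all iterated ultrapowers of $(N;\in,U)$ of countable length are
wellfounded.
\end{defn}

The iterated ultrapowers of every length are then wellfounded. Such a $\kappa$
is inaccessible, so we may choose $N$ with $V_\kappa\in N$. Iterating this $N$
shows that every bounded subset of $\kappa$ has a sharp.

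\begin{thm}\label{length}
Let $\kappa$ be $\omega_1$-iterable, and let $\lambda$ be the length of the
prewellorder $\leq^*$ on the mice in $V_\kappa$. Then
$\lambda\geq\kappa^{+L[a]}$ for every bounded $a\subseteq\kappa$.
\end{thm}

\pf Suppose that $\lambda<\kappa^{+L[a]}$. Enumerate the Silver indiscernibles
for $L[a]$ as $(\iota_\alpha\colon\alpha\in OR)$, so that
$\iota_\kappa=\kappa$. By remarkability there are a Skolem term $\tau$ of the
language of $a^\#$ and indices $\alpha_1<\dots<\alpha_l<\kappa$ such that
$\lambda=F(\kappa)$, where for $\eta>\alpha_l$ we put
$$F(\eta)=\tau^{L[a]}(\iota_{\alpha_1},\dots,\iota_{\alpha_l},
\iota_\eta,\iota_{\eta+1},\dots,\iota_{\eta+k}).$$
Any transitive model of $ZFC^-$ which contains $a^\#$ and $\eta$ computes
$F(\eta)$ correctly from $a^\#$, $\tau$ and $\vec\alpha$. It does so by
building the Ehrenfeucht--Mostowski model over $\eta+\omega$ and taking its
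transitive collapse.

Let $(N;\in,U)$ be as in \ref{iterable}, with $V_\kappa\in N$. By
\ref{standard}(a), $V_\kappa$ computes the mouse order correctly. So
\begin{equation}\label{len}
N\models\mbox{``the mouse order of $V_\kappa$ has length $F(\kappa)$.''}
\end{equation}
Choose $Y\prec(N;\in,U)$ of size less than $\kappa$ such that
$\kappa,V_\kappa\in Y$ and $Y\cap V_\kappa=V_{\bar\kappa}$, where
$\bar\kappa<\kappa$ and $a^\#,\tau,\vec\alpha\in V_{\bar\kappa}$. Let
$(\bar N;\in,\bar U)$ be the transitive collapse of $Y$. It is iterable, since
it embeds into $(N;\in,U)$. Let
$$j\colon\bar N\to N^*$$
be the map into its $\kappa$-th iterate. Then $\crit(j)=\bar\kappa$, and
$j(\bar\kappa)=\kappa$ because $|\bar N|<\kappa$. So $W=j(V_{\bar\kappa})$ is
a transitive model of $ZFC$ of height $\kappa$.

Neither the collapse nor $j$ moves $a^\#$, $\tau$ or $\vec\alpha$. Hence
(\ref{len}) gives
$$N^*\models\mbox{``the mouse order of $W$ has length $F(\kappa)$,''}$$
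and $N^*$ is right about the value $F(\kappa)=\lambda$. By \ref{standard}(a),
the mice of $W$ really are mice, and $W$ orders them correctly. So the
restriction of $\leq^*$ to the mice in $W$ has length $\lambda$.

On the other hand, let $b$ be a bounded subset of $\kappa$ which codes
$(\bar N;\in,\bar U)$. Then $W\in L[b]$, and $b^\#$ exists. Choose an
uncountable successor cardinal $\theta$ with $\sup(b)<\theta<\kappa$. By
\ref{small}, every mouse in $W$ is $<^*K_\theta$. But $K_\theta\in V_\kappa$,
so the mice in $V_\kappa$ which are $<^*K_\theta$ are ordered in length less
than $\lambda$. This is a contradiction. \done{length}

\section{$K$ is $\Sigma^1_3$ correct.}

Let $R$ be the $\Sigma^1_2$ relation on reals such that $m'\,R\,m$ iff $m'$
and $m$ code plain premice $M'$ and $M$ with $M'<^*M$. Membership in the
Shoenfield tree for $R$ depends, recursively, only on the integers in a node
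and on the order pattern of its ordinals. So this tree can be formed over any
linear order $X$. Its projection is contained in $R$ if $X$ is a wellorder,
and equals $R$ if $X=\omega_1$.

For a real $m$, let $T(m,X)$ be the tree from the proof of the Kunen--Martin
theorem (\cite{Mo} 2G.2). It searches for reals $m=m_0,m_1,m_2,\dots$ together
with branches through the Shoenfield tree over $X$ which witness
$m_{i+1}\,R\,m_i$. A node of length $n$ specifies the first $n$ values of
$m_1,\dots,m_n$ and of the first $n$ branches. We have:

\medskip
(T1) If $m$ codes a mouse and $X$ is a wellorder, then $T(m,X)$ is
wellfounded.

(T2) If $m$ codes a mouse $M$, then the rank of $T(m,\omega_1)$ is at least
the rank of $M$ in the mouse order on the countable mice.

(T3) If $m$ and $X$ belong to an $\omega$-model of $ZFC$, then the tree
$T(m,X)$ of that model is isomorphic to the true tree over the linear order of
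the elements of $X$.

\medskip
Here (T1) follows from \ref{standard}(b) and (c). For (T2), fix a branch for
each pair in $R$. This gives a strictly monotone map from the tree of finite
$R$-descending sequences starting at $m$ into $T(m,\omega_1)$. Clause (T3) is
immediate from the definition.

Let $(*)$ be the following statement.

\begin{quote}
Every real has a sharp, and for every real $y$ there is a code $m$ for a mouse
such that the least $y$-indiscernible above $\omega_1$ is less than the rank
of $T(m,\omega_1)$.
\end{quote}

\begin{lemma}\label{star}
If $\kappa$ is $\omega_1$-iterable and $G$ is $\Col(\omega,{<}\kappa)$-generic
over $V$, then $(*)$ holds in $V[G]$.
\end{lemma}

\pf We have $\kappa=\omega_1^{V[G]}$. Each real of $V[G]$ lies in
$L[a][G{\upharpoonright}\alpha]$ for some $\alpha<\kappa$ and some bounded
$a\subseteq\kappa$ from $V$. Hence it has a sharp. Given $y$, choose such
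$\alpha$ and $a$ for the real $y^\#$. The least $y$-indiscernible above
$\kappa$ is less than $\kappa^{+L[y^\#]}$, which is at most $\kappa^{+L[a]}$.
By \ref{length}, some mouse in $V_\kappa$ has rank above this indiscernible in
the mouse order of $V_\kappa$. That mouse is countable in $V[G]$, and its rank
there is no smaller. Now apply (T2). \done{star}

By a {\em blueprint} for a real $y$ we mean an Ehrenfeucht--Mostowski set $t$
for the theory $ZFC+V=L[\dot y]$, with indiscernibles $c_0,c_1,\dots$, such
that $t$ is unbounded and remarkable, the models generated by $t$ are
$\omega$-models, and $\dot y$ denotes $y$ in them. This is an arithmetical
condition on $(t,y)$. We write $\Gamma(t,\eta)$ for the model generated by
indiscernibles $(c_\gamma\colon\gamma<\eta)$. Thus $t=y^\#$ iff
$\Gamma(t,\omega_1)$ is wellfounded (cf.\ \cite{Ka} \S9).

Fix a $\Pi^1_2$ formula $\Phi$, and let $A=\{x\colon\Phi(x)\}$.

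\begin{defn}\label{cert}
A {\em certificate} for $x$ is a sequence $(y_n,t_n,m_n\colon n<\omega)$ such
that $y_0=x$, $\Phi(\dot y)\in t_0$, and the following hold for all $n$.

{\em (1)} $t_n$ is a blueprint for $y_n$, and $y_{n+1}$ is the recursive join
of $y_n$, $t_n$ and $m_n$.

{\em (2)} A formula $\varphi(\vec c\,)$ belongs to $t_n$ iff $t_{n+1}$ says
that $\varphi(\vec c\,)$ holds in $L[y_n]$.

{\em (3)} If $k<l$ and $t_n$ says that $\tau(c_0,\dots,c_l)$ is an ordinal
below $c_{k+1}$, then $t_{n+1}$ says that $T(m_n,c_k)$ is wellfounded and has
rank greater than $\tau^{L[y_n]}(c_0,\dots,c_l)$.

{\em (4)} The ordinals of $\Gamma(t_n,\omega)$ below $c_0$ are wellordered.

{\em (5)} $m_n$ codes a mouse.
\end{defn}

\begin{lemma}\label{exists}
Assume $(*)$. Then every $x\in A$ has a certificate.
\end{lemma}

\pf Given $y_n$, let $t_n=y_n^\#$, let $m_n$ witness $(*)$ for $y_n$, and let
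$y_{n+1}$ be their join. Interpret $c_i$ as $\omega_{i+1}$. Only (3) needs an
argument.

Suppose that $\tau^{L[y_n]}(c_0,\dots,c_l)<c_{k+1}$. By remarkability, this
ordinal is below the least $y_n$-indiscernible above $c_k$. Consider the
assertion that the least $y_n$-indiscernible above $c$ is less than the rank
of $T(m_n,c)$. It is a first order statement about $c$ in $L[y_{n+1}]$, as
$y_n^\#$ and $m_n$ are recursive in $y_{n+1}$. It holds for $c=\omega_1$.
Hence it holds for $c=c_k$. \done{exists}

\begin{lemma}\label{correct}
If $x$ has a certificate, then $x\in A$.
\end{lemma}

\pf Put $\Gamma_n=\Gamma(t_n,\omega_1)$. By (2), the map
$\tau(\vec c\,)\mapsto\tau^{L[y_n]}(\vec c\,)$ defines an order preserving map
$e_n$ from the ordinals of $\Gamma_n$ into those of $\Gamma_{n+1}$.

\medskip
{\bf Claim.} For all $\gamma<\omega_1$ and all $n$, the ordinals of $\Gamma_n$
below $c_\gamma$ are wellordered.

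\medskip
We argue by induction on $\gamma$, for all $n$ at once. For $\gamma=0$, use
(4) and remarkability. If $\gamma$ is a limit ordinal, then by remarkability
every ordinal of $\Gamma_n$ below $c_\gamma$ is below some $c_\beta$ with
$\beta<\gamma$.

Now assume the Claim for $\gamma$, and let $u$ be an ordinal of $\Gamma_n$
below $c_{\gamma+1}$. Adding dummy variables, we may write $u$ as a term in
indiscernibles which include $c_\gamma$ and $c_{\gamma+1}$. By (3),
$\Gamma_{n+1}$ believes that $T(m_n,c_\gamma)$ is wellfounded and has rank
greater than $e_n(u)$. By the induction hypothesis for $n+1$, the predecessors
of $c_\gamma$ in $\Gamma_{n+1}$ form a wellorder. So by (5), (T1) and (T3),
the tree $T(m_n,c_\gamma)$ of $\Gamma_{n+1}$ really is wellfounded. By
induction on this tree, the rank which $\Gamma_{n+1}$ assigns to each node
lies in the wellfounded part of $\Gamma_{n+1}$. Therefore $e_n(u)$ lies in the
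wellfounded part, and the predecessors of $u$ are wellordered. This proves the
Claim.

\medskip
By unboundedness, $\Gamma_0$ is wellfounded. So $t_0=x^\#$, and
$L[x]\models\Phi(x)$. By Shoenfield's theorem, $x\in A$. \done{correct}

\noindent{\sc Proof} of \ref{local}. Let $\theta$ be an uncountable successor
cardinal. There is a tree $S_\theta$ which searches for a real $x$, a sequence
$(y_n,t_n,m_n\colon n<\omega)$ satisfying everything in \ref{cert} except
possibly (4) and (5), and, for each $n$, the following objects.

\medskip
(a) An order preserving map from the ordinals of $\Gamma(t_n,\omega)$ below
$c_0$ into $\theta$.

(b) A countable premouse $Q_n$ and an elementary $\sigma_n\colon Q_n\to
K_\theta$.

(c) A countable normal tree $\T_n$ on $Q_n$ with a last model, together with
order preserving maps from its index set, and from the ordinals of each of its
models, into $\theta$.

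(d) An elementary embedding of the structure $M_n$ coded by $m_n$ into a plain
initial segment of the last model of $\T_n$.

\medskip
Apart from the maps into $\theta$ and into $K_\theta$, these objects are coded
by reals and are subject to $\Sigma^1_1$ conditions. So $S_\theta$ can be
defined from $\theta$ and $K_\theta$, and $S_\theta\in K$.

Given a branch through $S_\theta$, we have (4) by (a). By (b), (c) and (d),
$M_n\leq^*Q_n\leq^*K_\theta$, so that (5) holds by \ref{standard}(b). Hence
$p[S_\theta]\subseteq A$ by \ref{correct}.

Now let $x\in A$ lie in an inner model $V_0$ in which $\kappa$ is
$\omega_1$-iterable. Let $\theta>|\kappa|^+$ be a successor cardinal, and let
$G$ be generic over $V$ for $\Col(\omega,{<}\kappa)$. By \ref{star}, applied
in $V_0$, and by \ref{exists}, $x$ has a certificate in $V_0[G]$. By
\ref{standard}(a), it is a certificate in $V[G]$.

Work in $V[G]$, where $K_\theta$ has the same meaning as in $V$. Each $M_n$ is
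a countable mouse, so $M_n<^*K_\theta$ by \ref{big}. By \ref{standard}(d),
$M_n$ embeds into a plain initial segment of the last model of a normal tree
on $K_\theta$. Taking a countable elementary hull of this situation which
includes $M_n$, we obtain objects as in (b), (c) and (d). Clause (4) gives
(a). So $x\in p[S_\theta]$ in $V[G]$, and hence in $V$.

By Replacement, a single $\theta$ works for all such $x$. Put $S=S_\theta$.
\done{local}

\noindent{\sc Proof} of \ref{main} and \ref{cor}. Suppose that every real lies
in an inner model with an $\omega_1$-iterable cardinal. Let $\Psi$ be
$\Pi^1_2$, let $z\in K$, and suppose that $\Psi(x,z)$ holds for some $x$. By
\ref{local}, there is a tree $S\in K$ with
$p[S]=\{(x',z')\colon\Psi(x',z')\}$. The section of $S$ at $z$ is illfounded,
so it has a branch in $K$. This gives $x'\in K$ with $\Psi(x',z)$.

Our supposition obviously holds if there is an $\omega_1$-iterable cardinal.
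By \cite{ShW}, it holds if there is an $\omega_1$-Erd\H{o}s cardinal. For the
other two cases of \ref{cor}, let $x$ be a real. We may assume that $x$ lies
in no inner model with a measurable cardinal. We then use the theorems of
\cite{DJK}, relativized to $x$. They say that in the Dodd--Jensen core model
over $x$, every J\'onsson cardinal of $V$ is Ramsey, and $\omega_2^V$ is
$\omega_1^V$-Erd\H{o}s if Chang's Conjecture holds in $V$. In either case,
this model has an $\omega_1$-iterable cardinal.
\hfill $\square$ (\ref{main}, \ref{cor})

\section{Iterable cardinals and sharps.}

We used less than the $\omega_1$-iterability of $\kappa$. It is enough that
$\kappa$ is inaccessible and that there is a single iterable $(N;\in,U)$ with
critical point $\kappa$ and $V_\kappa\in N$. The proof of \ref{local} also
shows that $K$ is $\Sigma^1_3$ correct whenever $(*)$ holds. By (T2), this is
the case if every real has a sharp and the mouse order on the countable mice
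has length at least $u_2$, the second uniform indiscernible.

We do not know whether sharps for reals suffice by themselves. In
\cite{Sharps} it is argued that they do, given $(\clubsuit)$, and it is
tempting to combine that argument with \ref{small}. At a limit stage, however,
the argument reads off a cofinal branch of an iteration tree from the
indiscernibles of a model which is not yet known to be wellfounded. It needs
this branch to be the one chosen by the iteration strategy. We have not been
able to verify this when the $Q$-structure of the branch lies in the
illfounded part of the model, so that $\delta(\T)$ is Woodin in an admissible
set. We therefore do not use that argument, and we do not claim its
conclusion. The trees $T(m,X)$ avoid the difficulty, because they are
wellfounded over every wellorder $X$, however $X$ was obtained.

\end{document}
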